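\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16.5cm,textheight=22cm,centering]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title[Nodal sets for nonlocal parabolic equations with critical potentials]{On the size of the nodal set for nonlocal parabolic equations with critical potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study solutions to $(\partial_t-\Delta)^su=qu$, $0<s<1$, and more generally local solutions to the associated extension problem, for a potential $q$ in the scale-invariant space $L^{(N+2)/(2s)}$. We prove strong unique continuation. We then show that, away from the times at which the extension vanishes identically, the nodal set has locally finite parabolic Minkowski content of codimension one. This fails for every smaller integrability exponent. In small cylinders of radius $R$ around a zero of order $k$, the parabolic Hausdorff measure of the nodal set, counted with multiplicity, is at most $C(N)kR^{N+1}$. We also obtain tangent polynomials and a stratification. The proofs rest on a Carleman estimate derived from Mehler's formula and on an almost monotone quantity that counts complex roots of approximating polynomials.
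\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the \emph{size} and the \emph{structure} of the nodal set of solutions to
\begin{equation}\label{eq:main}
H^su=q(x,t)u\quad\text{in }\Omega:=B_1\times(-1,0)\subset\RR^N\times\RR,
\end{equation}
where $N\ge1$, $s\in(0,1)$, $H=\partial_t-\Delta$ and
\[
H^su(x,t)=\frac1{|\Gamma(-s)|}\int_0^\infty\!\!\int_{\RR^N}[u(x,t)-u(x-x',t-\tau)]\frac{G(x',\tau)}{\tau^{1+s}}\,dx'd\tau,\qquad G(x,t)=\frac{e^{-|x|^2/4t}}{(4\pi t)^{N/2}}.
\]
Audrito and Terracini \cite{AT} proved that the nodal set has parabolic Hausdorff dimension at most $N+1$, and they stratified it. They assumed that $q$ is of class $C^1$ (of class $C^2$ if $s<1/2$) and that the solution vanishes to finite order at every point. We replace their dimension bound by a measure estimate, we prove the finiteness of the vanishing order instead of assuming it, and we ask only that $q$ belong to the critical Lebesgue space. Throughout,
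\[
D:=N+2,\qquad \ell_*:=\frac{D}{2s},\qquad \rho:=\frac{2D}{D-2s},\qquad\text{so that}\qquad \frac1{\rho'}=\frac1\rho+\frac1{\ell_*}.
\]

\subsection{The extension problem and the notion of solution}
Let $a=1-2s$, $X=(x,y)\in\RR^{N+1}$, $L_a=\Delta_X+\frac ay\partial_y$ and $\kappa_s=2^a\Gamma(1-s)/\Gamma(s)$. Let $\BB_r$ be the ball of radius $r$ in $\RR^{N+1}$ and $\BB_r^+=\BB_r\cap\{y>0\}$. The extension problem \cite{NS,ST} associated with \eqref{eq:main} reads
\[
\partial_tU=L_aU\ \text{ in }\BB_1^+\times(-1,0),\qquad U=u\ \text{ and }\ -y^a\partial_yU=\kappa_squ\ \text{ on }\{y=0\}.
\]

\begin{defn}\label{def:sol}
Let $q\in L^{\ell_*}(\Omega)$. A \emph{solution} is a pair of real functions $u\in L^\rho(\Omega)$ and $U\in L^1(\BB_1^+\times(-1,0);y^a)$ such that $U(\cdot,y,\cdot)\to u$ in $L^1_{loc}(\Omega)$ as $y\to0^+$ and
\begin{equation}\label{eq:weak}
\int U\,(-\partial_t\phi-L_a\phi)\,y^a\,dXdt=\kappa_s\int_\Omega qu\,\phi(x,0,t)\,dxdt
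\end{equation}
for all $\phi\in C_c^\infty(\BB_1\times(-1,0))$ that are even in $y$.
\end{defn}

For $y>0$ the function $U$ is smooth, up to $t=0$, and real analytic in $X$ \cite{Ei}. The weak solutions of \cite{AT} are solutions in this sense on every smaller cylinder.

For $z=(x,t)$ we write $\|z\|=\max\{|x_1|,\dots,|x_N|,|t|^{1/2}\}$, $\delta_rz=(rx,r^2t)$ and $Q_r(p)=\{\|z-p\|<r\}$. Distances and dimensions refer to this metric, and $\mathcal P^n$ is the corresponding Hausdorff measure.

We call $u$ a \emph{nonlocal solution} if $u\in L^\rho(\Omega)$, $\int_{\{t<0\}}|u|(1+\|z\|)^{-D-2s}dz<\infty$, and \eqref{eq:main} holds in the sense of distributions. Together with its Poisson extension, such a function is a solution (Lemma \ref{lem:ext}).

\begin{defn}
Let $u_{p,r}(z)=u(p+\delta_rz)$ and $A(p,r)=\|u_{p,r}\|_{L^\rho(Q_1)}$. The \emph{vanishing order} of $u$ at $p\in\Omega$ is
\[
\sigma(p):=\liminf_{r\to0^+}\frac{\log A(p,r)}{\log r}.
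\]
We set $\Omega_*=\{\sigma<\infty\}$ and $\Gamma_k=\{\sigma=k\}$. The \emph{nodal set} is $\Gamma(u)=\{\sigma>0\}$.
\end{defn}

If $q\in L^\ell$ for some $\ell>\ell_*$, then $u$ is continuous and $\Gamma(u)=\{u=0\}$ (Theorem \ref{thm:structure}).

\subsection{Main results}
In the three theorems below, $s\in(0,1)$, $q\in L^{\ell_*}(\Omega)$ and $(u,U)$ is a solution.

\begin{thm}[Strong unique continuation]\label{thm:ucp}
Let $p_0=(x_0,t_0)\in B_1\times(-1,0]$. Suppose that $\|u\|_{L^\rho(Q_r(p_0)\cap\{t<t_0\})}=O(r^n)$ as $r\to0$, for every $n$. Then $U(\cdot,t_0)\equiv0$ in $\BB_1^+$. If $u$ is a nonlocal solution, then $u=0$ a.e.\ in $\RR^N\times(-\infty,t_0)$.
\end{thm}

Thus $\Omega_*$ contains $B_1\times\{t\}$ for every $t\in(-1,0)$ such that $U(\cdot,t)\not\equiv0$.

\begin{thm}[Size of the nodal set]\label{thm:size}
Let $p_0\in\Omega_*$ and $k=\sigma(p_0)$. There is $R_0>0$ such that, for all $R\le R_0$ and $r>0$,
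\begin{align}
\big|\{z\in Q_R(p_0):\dist(z,\Gamma(u))<r\}\big|&\le C(N,s,k)\,r\,R^{N+1},\label{eq:mink}\\
\int_{\Gamma(u)\cap Q_R(p_0)}\sigma\,d\mathcal P^{N+1}&\le C(N)\,k\,R^{N+1}.\label{eq:lin}
\end{align}
In particular, let $u$ be a nonlocal solution that does not vanish a.e.\ in $\RR^N\times(-\infty,T)$. Then $\Gamma(u)$ has finite $(N+1)$-dimensional parabolic Minkowski content and Hausdorff measure in every compact subset of $\Omega\cap\{t\ge T\}$.
\end{thm}

\begin{thm}[Tangent maps and stratification]\label{thm:structure}
The set $\Omega_*$ is open, and on it $\sigma$ is upper semicontinuous with values in $\{0,1,2,\dots\}$. There is a set $\mathcal E$ of dimension zero such that the following assertions hold.

(i) For every $p\in\Gamma_k\setminus\mathcal E$ there are a unique nonzero polynomial $\vartheta_p$, parabolically homogeneous of degree $k$, and a number $\gamma\in(0,1)$ such that, for small $r$,
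\begin{equation}\label{eq:tangent}
\|u_{p,r}-r^k\vartheta_p\|_{L^\rho(Q_1)}\le Cr^{k+\gamma}.
\end{equation}

(ii) For $k\ge1$, let $\Gamma_k^j$ be the set of $p\in\Gamma_k\setminus\mathcal E$ with $\dim\{\xi\in\RR^N:\xi\cdot\nabla_x\vartheta_p\equiv0\}=j$. If $j<N$, then $\Gamma^j_k$ is covered by countably many graphs $x''=g(x',t)$ of class $C^{1+\gamma,(1+\gamma)/2}$, where $x=(x',x'')\in\RR^j\times\RR^{N-j}$ after a rotation. The set $\Gamma_k^N$ is covered by countably many graphs $t=g(x)$ of class $C^{2,\gamma}$. The exponent $\gamma>0$ may depend on the graph.

(iii) At all points of $\Gamma(u)\cap\Omega_*$ outside a set of dimension at most $N$, the tangent map has the form $\vartheta_p=c\,(e\cdot x)^{\sigma(p)}$ with $|e|=1$.

(iv) Suppose that $q\in L^\ell(\Omega)$ with $\ell>\ell_*$. Then $u$ is continuous, $\mathcal E=\emptyset$ and $\Gamma(u)=\{u=0\}$. Any $\gamma\in(0,1)$ with $\gamma\le2s-D/\ell$ is admissible in (i) and (ii). Estimate \eqref{eq:tangent} holds in $L^\infty(Q_1)$, and $p\mapsto\vartheta_p$ is locally $\gamma$-H\"older on $\Gamma_k$. Near every point of $\Gamma_1$, the nodal set coincides with one graph of class $C^{1+\gamma,(1+\gamma)/2}$.
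\end{thm}

For subcritical potentials the Minkowski estimate is uniform in terms of a doubling quantity.

\begin{cor}\label{cor:unif}
Let $\ell>\ell_*$ and $\|q\|_{L^\ell(\Omega)}\le\Lambda$. Suppose that $0<\sup|U|\le\Lambda\sup_{\BB_{1/2}^+}|U(\cdot,t)|$ for all $t\in[-\frac34,-\frac14]$. Then, for all $r>0$,
\[
\big|\{z\in B_{1/2}\times[-\tfrac34,-\tfrac14]:\dist(z,\{u=0\})<r\}\big|\le C(N,s,\ell,\Lambda)\,r.
\]
\end{cor}

The exponent $\ell_*$ is the exact threshold for the Minkowski estimate.

\begin{prop}\label{prop:sharp}
Let $1\le\ell<\ell_*$. There are $q\in L^\ell(\Omega)$ and a continuous function $u$, equal to $1$ outside a compact set, that solve \eqref{eq:main} in the sense of distributions and for which $\Gamma(u)=\{u=0\}$ is a compact subset of $\Omega$ of upper Minkowski dimension $N+2$.
\end{prop}

\begin{rem}
If $g$ is a polynomial, or a function of $t$ in a Gevrey class of order less than $2$, then
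\[
U=\sum_{n\ge0}\frac{y^{2n}H^ng}{4^n\,n!\,(1-s)_n}
\]
is a solution with $q=0$ and trace $g$. The choice $g=x_1^k$ shows that the factor $k$ in \eqref{eq:lin} is optimal. A Gevrey function that vanishes to infinite order on a Cantor set of positive measure shows that the times at which $U(\cdot,t)\equiv0$ must be excluded.

The radius $R_0$ in Theorem \ref{thm:size} depends on the solution, and the constant in Corollary \ref{cor:unif} comes from compactness. We do not prove a bound at unit scale that is linear or polynomial in a doubling index.
\end{rem}

\subsection{Known and related results}
For $s=1$, measure estimates for nodal sets are due to Lin \cite{Lin}, Han and Lin \cite{HL}, and Huang and Jiang \cite{HJ}. Parabolic Minkowski estimates and rectifiability were proved by Hallgren, Koirala and Ma \cite{HKM}, for Lipschitz leading coefficients and bounded lower order terms, by means of neck decompositions. For $s<1$ every homogeneous polynomial can be a tangent map, so that even the singular set may have codimension one. Sire, Terracini and Tortone \cite{STT} treated $s$-harmonic functions. For \eqref{eq:main} we know of no estimate on the size of the nodal set beyond \cite{AT} and the unique continuation in measure of \cite{BG2}, both for differentiable potentials. The hypotheses of \cite{AT} imply $\Omega_*=\Omega$, by the existence of tangent maps proved there. The strata $\Gamma^j_k$ are those of \cite{AT}, which follows \cite{DGPT}.

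Strong unique continuation for \eqref{eq:main} was proved by Banerjee and Garofalo \cite{BG} for global solutions, and in space-like form by Arya, Banerjee, Danielli and Garofalo \cite{ABDG}. Both papers require $q\in C^1$ or $q\in C^2$, depending on $s$. See \cite{FPS} for Hardy potentials and \cite{Stan} for Carleman type inequalities. As far as we know, Theorem \ref{thm:ucp} is new already for bounded $q$. For $s=1$, critical potentials were treated by Escauriaza \cite{E}, Escauriaza and Vega \cite{EV}, and Koch and Tataru \cite{KT}.

In the elliptic fractional case, R\"uland \cite{Ru} allowed bounded potentials for $s\ge1/4$. Prasad \cite{Pr} recently reached the critical class $L^{N/(2s)}$ for all $s$ and $N\ge3$. His proof subtracts a Taylor polynomial from a Riesz potential, applies the estimates of Jerison and Kenig \cite{JK} to the remainder, and shows that the polynomials cancel. Section \ref{sec:ucp} follows the same scheme. It needs a new Carleman estimate, with the Gaussian weights of \cite{E,EV}. The passage from that estimate to Gaussian decay is familiar for $s=1$, see \cite{AV,EF}.

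The approximation by polynomials in Section \ref{sec:order} is in the tradition of Caffarelli and Friedman \cite{CF}. Bounding nodal sets by counting complex zeros goes back to Donnelly and Fefferman \cite{DF} and Lin \cite{Lin}, for analytic functions. Here $u$ need not even be continuous. We count the complex roots of an approximating polynomial that changes with the point and the scale, and we show that the total count is almost monotone. For other results on sets well approximated by zero sets of polynomials, see \cite{BET}.

\subsection{Structure of the paper}
Section \ref{sec:prelim} gives a representation formula. Section \ref{sec:ucp} proves the Carleman estimate and Theorem \ref{thm:ucp}. Section \ref{sec:order} studies the vanishing order and the blow-ups. Section \ref{sec:nodal} proves Theorems \ref{thm:structure} and \ref{thm:size} and Corollary \ref{cor:unif}. The Appendix proves Proposition \ref{prop:sharp}.

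\section{Notations and preliminaries: the fundamental solution}\label{sec:prelim}

Let $\PP_m$ be the space spanned by the monomials $x^\alpha t^j$ with $|\alpha|+2j\le m$. Let $T_mh\in\PP_m$ be the Taylor polynomial of $h$ at the origin. We abbreviate $\|\cdot\|_{L^\rho(Q_1)}$ to $\|\cdot\|_\rho$. Set
\[
K(x,t):=\frac{t^{s-1}}{\Gamma(s)}G(x,t)\mathbf 1_{\{t>0\}},\qquad If:=K*f.
\]
The kernel $K$ is smooth away from the origin and parabolically homogeneous of degree $2s-D$. By the Hardy--Littlewood--Sobolev inequality, $I$ is bounded from $L^{\rho'}$ to $L^\rho$.

The fundamental solution of $\partial_t-L_a$, with the Neumann condition and with respect to the measure $y^adX$, is the product of the Gauss and Bessel heat kernels:
\begin{equation}\label{eq:G}
\G(X,X',t)=\frac{t^{s-1}}{2^a\Gamma(1-s)}\,G(x-x',t)\,e^{-\frac{y^2+y'^2}{4t}}\sum_{n\ge0}\frac{(yy'/4t)^{2n}}{n!\,(1-s)_n}\qquad(t>0).
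\end{equation}
We extend it by zero for $t\le0$. The series is an entire function of $yy'/t$ of exponential type. Note that $\kappa_s\G(X,(x',0),t)=K(x-x',t)e^{-y^2/4t}$.

\begin{lem}\label{lem:ext}
Let $u$ be a nonlocal solution and
\begin{equation}\label{eq:poisson}
U(X,t)=\frac{y^{2s}}{4^s\Gamma(s)}\int_0^\infty e^{-y^2/4\tau}\,\big[G(\cdot,\tau)*u(\cdot,t-\tau)\big](x)\,\frac{d\tau}{\tau^{1+s}}.
\end{equation}
Then $(u,U)$ is a solution.
\end{lem}

\emph{Proof.} For $u\in C_c^\infty(\RR^{N+1})$, the function \eqref{eq:poisson} solves $\partial_tU=L_aU$ with trace $u$ and Neumann datum $\kappa_sH^su$, by \cite{NS,ST}. Hence the left side of \eqref{eq:weak} equals $\kappa_s\int u\,(H^s)^*[\phi(\cdot,0,\cdot)]$. The kernel in \eqref{eq:poisson} has integral one and is at most $Cy^{2s}(y+\|z\|)^{-D-2s}$. Also $|(H^s)^*[\phi(\cdot,0,\cdot)]|\le C(1+\|z\|)^{-D-2s}$. So this identity and the convergence to the trace extend by density to all $u\in L^1((1+\|z\|)^{-D-2s}dz)$. $\Box$

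\begin{lem}\label{lem:rep}
Let $(u,U)$ be a solution. Take a point of $B_1\times(-1,0]$ as the origin, and let $R>0$ be small. There are $R_*\in(0,R)$ and $\tilde q$ with $|\tilde q|\le|q|\mathbf 1_{Q_R\cap\Omega}$ such that, with $f=\tilde qu$,
\begin{equation}\label{eq:rep}
U(X,t)=\int K(z-z')e^{-\frac{y^2}{4(t-t')}}f(z')\,dz'+V(X,t),\qquad u=If+h,
\end{equation}
for $z=(x,t)\in Q_{R_*}\cap\Omega$ and $0<y<R_*$. Here $V$ is smooth, even in $y$, holomorphic in $X$ near the origin, and solves $\partial_tV=L_aV$. The function $h=V|_{y=0}$ satisfies
\begin{equation}\label{eq:gevrey}
|\partial_x^\alpha\partial_t^jh|\le C^{1+|\alpha|+j}\,\alpha!\,j!^2\quad\text{in }Q_{R_*}.
\end{equation}
The radius $R_*$ and the constant $C$ depend only on $N$, $s$, $R$ and a bound for $\|U\|_{L^1(y^a)}$.
\end{lem}

\emph{Proof.} Let $\eta\in C_c^\infty(\BB_R\times(-R^2,R^2))$ be even in $y$, with $0\le\eta\le1$ and $\eta=1$ on $\BB_{R/2}\times(-R^2/4,R^2/4)$. Put $\tilde q=\eta(\cdot,0,\cdot)q\mathbf 1_\Omega$. Let $\psi$ be a test function supported in the part of the domain where $y>0$ and $\eta=1$. The function
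\[
\Psi(X',t')=\int\G(X,X',t-t')\psi(X,t)\,y^adXdt
\]
is smooth and even in $y'$, vanishes for $t'$ above the support of $\psi$, and solves $(-\partial_{t'}-L_a)\Psi=\psi$. Testing \eqref{eq:weak} with $\eta\Psi$ gives the first formula in \eqref{eq:rep}, with
\[
V(X,t)=\int U(X',t')\big[(\partial_{t'}\eta+L_a\eta)\,\G+2\nabla\eta\cdot\nabla_{X'}\G\big]\,y'^a\,dX'dt',\qquad \G=\G(X,X',t-t').
\]
Let $|t|\le R^2/8$, and let $X$ be complex with $|X|\le cR$. Where the integrand is nonzero, $\tau=t-t'$ is positive, and either $|X'|\ge R/2$ or $\tau\ge R^2/8$. If $c$ is small, then in both cases \eqref{eq:G} gives $|\G|+|\nabla_{X'}\G|\le Ce^{-c'/\tau}$ at all complex times within distance $\tau/2$ of $\tau$. By Cauchy's estimates, the $j$-th time derivatives are at most $Cj!(2/\tau)^je^{-c'/\tau}\le C^{j+1}j!^2$. This gives the properties of $V$, and Cauchy's estimates in $x$ give \eqref{eq:gevrey}. The formula for $u$ follows by letting $y\to0$. $\Box$

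\section{A Carleman estimate and unique continuation}\label{sec:ucp}

For $t<0$ and $m=0,1,2,\dots$ let
\[
\omega_m(x,t):=|t|^{-\frac{2m+1}4-\frac D{2\rho}}\,e^{-\frac{|x|^2}{8|t|}}.
\]
Let $f$ have bounded support, with $\omega_nf\in L^{\rho'}(\{t<0\})$ for all $n$. We define
\[
c_{\alpha,j}:=\int_{\{t'<0\}}(\partial_x^\alpha\partial_t^jK)(-z')f(z')\,dz',\qquad \mathcal R_mf:=If-\sum_{|\alpha|+2j\le m}c_{\alpha,j}\frac{x^\alpha t^j}{\alpha!\,j!}.
\]
These integrals converge absolutely.

\begin{thm}\label{thm:carleman}
There is $C_0=C_0(N,s)$, independent of $m$, such that
\[
\|\omega_m\mathcal R_mf\|_{L^\rho(\{t<0\})}\le C_0\|\omega_mf\|_{L^{\rho'}(\{t<0\})}.
\]
\end{thm}

\emph{Proof.} \emph{Step 1: Mehler's kernel.} For complex $\zeta$ with $|\zeta|<1$ and $\xi,\xi'\in\RR^N$, let
\[
M_\zeta(\xi,\xi')=\big(4\pi(1-\zeta^2)\big)^{-N/2}\exp\Big(-\frac1{16}\Big[\frac{1+\zeta}{1-\zeta}|\xi-\xi'|^2+\frac{1-\zeta}{1+\zeta}|\xi+\xi'|^2\Big]\Big).
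\]
By Mehler's formula, $M_\zeta$ is the kernel of $\sum_n\zeta^n\Pi_n$, where $\Pi_n$ is the orthogonal projection of $L^2(\RR^N)$ onto the Hermite functions of degree $n$. So it is a contraction on $L^2$. The bracket has nonnegative real part, hence $|M_\zeta|\le|1-\zeta^2|^{-N/2}$. Put $F(\zeta)=(1-\zeta^2)^{s-1}M_\zeta$ and $\beta=1/\ell_*\in(0,1)$. The Riesz--Thorin theorem gives
\begin{equation}\label{eq:F}
\|F(\zeta)\|_{L^{\rho'}\to L^\rho}\le|1-\zeta^2|^{s-1-N\beta/2}=|1-\zeta^2|^{\beta-1}.
\end{equation}

\emph{Step 2: The remainder as a Cauchy integral.} Write $z=(\sqrt\tau\xi,-\tau)$, $z'=(\sqrt{\tau'}\xi',-\tau')$ and $w=\sqrt{\tau/\tau'}$. A direct computation shows that, for $0\le\lambda w<1$,
\[
e^{-|\xi|^2/8}K(\delta_\lambda z-z')e^{|\xi'|^2/8}=\Gamma(s)^{-1}\tau'^{\,s-1-N/2}F(\lambda w)(\xi,\xi').
\]
Moreover $K(z-z')=0$ if $w>1$. Parabolic Taylor expansion in $z$ is Taylor expansion in $\lambda$. Therefore, with $g(\xi',\tau')=e^{-|\xi'|^2/8}f(z')$ and $F(\zeta)=\sum F_n\zeta^n$,
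\begin{equation}\label{eq:Rm}
e^{-|\xi|^2/8}\mathcal R_mf(z)=\frac1{\Gamma(s)}\int_0^\infty\tau'^{\,s}\big[F^{(m)}(w)g(\cdot,\tau')\big](\xi)\,\frac{d\tau'}{\tau'},
\end{equation}
where, for $w\ne1$,
\[
F^{(m)}(w):=F(w)\mathbf 1_{\{w<1\}}-\sum_{n\le m}F_nw^n=\frac{w^{m+1}}{2\pi i}\oint_{|\zeta|=\varrho}\frac{F(\zeta)\,d\zeta}{\zeta^{m+1}(\zeta-w)}.
\]
The last identity is the residue theorem, and it holds for all $\varrho<1$ close enough to $1$. We use \eqref{eq:F} and let $\varrho\to1$ to obtain
\[
w^{-m-\frac12}\|F^{(m)}(w)\|_{L^{\rho'}\to L^\rho}\le w^{\frac12}\int_{|\zeta|=1}\frac{|1-\zeta^2|^{\beta-1}}{|\zeta-w|}\,|d\zeta|\le C|\log w|^{\beta-1}.
\]
Indeed, the integral is at most $C|1-w|^{\beta-1}$ for $\frac12\le w\le2$, and at most $C/(1+w)$ otherwise.

\emph{Step 3: Conclusion.} Let $b=(2m+1)/4$. By \eqref{eq:Rm},
\[
\tau^{-b}\big\|e^{-|\xi|^2/8}\mathcal R_mf\big\|_{L^\rho_\xi}\le C\int_0^\infty\Big|\log\frac\tau{\tau'}\Big|^{\beta-1}\tau'^{\,s-b}\|g(\cdot,\tau')\|_{L^{\rho'}}\frac{d\tau'}{\tau'}.
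\]
Since $1/\rho'-1/\rho=\beta$, we may apply the one-dimensional Hardy--Littlewood--Sobolev inequality in the variable $\log\tau$. This gives the claim, because $dz=\tau^{D/2}d\xi\,d\tau/\tau$ and $s-D/(2\rho')=-D/(2\rho)$. $\Box$

\medskip
\emph{Proof of Theorem \ref{thm:ucp}.} Take $p_0$ as the origin and write $Q_r^-=Q_r\cap\{t<0\}$. Apply Lemma \ref{lem:rep} with $R$ so small that $C_0\|\tilde q\|_{L^{\ell_*}}\le1/2$. We have $\omega_m\le C(m)\|z\|^{-m-1/2-D/\rho}$. Hence the hypothesis gives $\omega_mu\in L^\rho(Q_R^-)$, and so $\omega_mf\in L^{\rho'}(\{t<0\})$, for every $m$. Below, $m\ge1$ and $C$ does not depend on $m$.

\emph{Step 1: The Taylor polynomials cancel.} Let $n=\lfloor m/2\rfloor+1$. Expand $h$ in $t$ to order $n-1$, and then expand each $\partial_t^jh(x,0)$ in $x$ to order $m-2j$. By \eqref{eq:gevrey},
\[
|h-T_mh|\le C^m\Big(\sum_{j<n}j!\,|t|^j|x|^{m+1-2j}+n!\,|t|^n\Big)\le C^m\big(|x|+\sqrt{m|t|}\big)^{m+1}.
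\]
Thus $\omega_m|h-T_mh|\le(Cm)^{m/2}|t|^{\frac14-\frac D{2\rho}}e^{-|x|^2/16|t|}$, and
\begin{equation}\label{eq:hrem}
\|\omega_m(h-T_mh)\|_{L^\rho(Q_{R_*}^-)}\le(Cm)^{m/2}.
\end{equation}
In $Q_{R_*}^-$ we have $u=\mathcal R_mf+(h-T_mh)+P_m$ with $P_m\in\PP_m$. By Theorem \ref{thm:carleman} and \eqref{eq:hrem}, $\omega_mP_m\in L^\rho(Q_{R_*}^-)$. Integrating over $\{|x|^2<|t|,\ r^2/4<|t|<r^2\}$ and letting $r\to0$, we see that $P_m=0$. Hence
\begin{equation}\label{eq:jets}
c_{\alpha,j}+\partial_x^\alpha\partial_t^jh(0)=0\quad\text{for all }\alpha,j.
\end{equation}

\emph{Step 2: Gaussian decay.} Theorem \ref{thm:carleman} and H\"older's inequality now give
\[
\|\omega_mu\|_{L^\rho(Q_{R_*}^-)}\le\tfrac12\|\omega_mu\|_{L^\rho(Q_R^-)}+(Cm)^{m/2}.
\]
On $Q_R^-\setminus Q_{R_*}$ we have $\omega_m\le(Cm)^{m/2}$. After absorption, $\|\omega_mu\|_{L^\rho(Q_R^-)}\le(Cm)^{m/2}$. Take $m=2n$, multiply by $c^n/n!$ with $c>0$ small, and sum over $n$. We obtain $e^{(c-|x|^2/8)/|t|}u\in L^\rho(Q_R^-)$, and therefore
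\begin{equation}\label{eq:gauss}
e^{(c-|x|^2/8)/|t|}f\in L^1(\{t<0\}).
\end{equation}

\emph{Step 3: The extension vanishes.} For complex $X$ we have $\operatorname{Re}\big[\sum_i(x_i-x_i')^2+y^2\big]\ge|x'|^2/2-C|X|^2$. By \eqref{eq:rep} and \eqref{eq:gauss}, $U(\cdot,0)$ therefore extends to a function $W$ that is holomorphic near $X=0$ and even in $y$. The operator $\mathcal B=\partial_y^2+\frac ay\partial_y$ acts as $\partial_t-\Delta_x$ both on the kernel in \eqref{eq:rep} and on $V$. So \eqref{eq:jets} gives $\partial_x^\alpha\mathcal B^nW(0)=0$ for all $\alpha$ and $n$. Since $\mathcal By^{2n}=4n(n-s)y^{2n-2}$, all Taylor coefficients of $W$ vanish. By analyticity, $U(\cdot,0)\equiv0$ in $\BB_1^+$.

\emph{Step 4: Nonlocal solutions.} In this case analyticity gives $U(\cdot,0)\equiv0$ in the whole half space. For fixed $x$, the integral in \eqref{eq:poisson} is a Laplace transform in the variable $1/\tau$. Hence $[G(\cdot,\tau)*u(\cdot,-\tau)](x)=0$ for a.e.\ $\tau>0$ and all $x$ in a countable dense set. For a.e.\ $\tau$ the function $u(\cdot,-\tau)$ is a tempered distribution, so it vanishes. $\Box$

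\section{Vanishing order and blow-up analysis}\label{sec:order}

We set
\[
E_m(p,r):=\min_{P\in\PP_m}\|u_{p,r}-P\|_\rho,\qquad \epsilon(p,r):=\|q\|_{L^{\ell_*}(Q_r(p))}.
\]
Note that $\epsilon(p,r)\to0$ as $r\to0$, uniformly in $p$.

\begin{lem}\label{lem:approx}
Let $p_0\in\Omega$ and $m\ge0$. For every small $R>0$ there is $C'$ such that, for $p\in Q_R(p_0)$ and $r\le R$,
\begin{equation}\label{eq:approx}
E_m(p,r)\le C(N,s,m)\sum_{j\ge1,\ 2^jr\le R}2^{-j(m+1)}\epsilon(p,2^jr)A(p,2^jr)+C'r^{m+1}.
\end{equation}
\end{lem}

\emph{Proof.} Write $u=If+h$ near $p_0$ as in Lemma \ref{lem:rep}, and let $R\le R_*/2$. Let $n$ be the largest integer with $2^nr\le R$. The case $n=0$ is trivial. Otherwise, let $f_1$ be the restriction of $f$ to $Q_{2r}(p)$, and let $f_j$ be its restriction to $Q_{2^jr}(p)\setminus Q_{2^{j-1}r}(p)$ for $2\le j\le n$.

The boundedness of $I$ gives $\|(If_1)_{p,r}\|_\rho\le C\epsilon(p,2r)A(p,2r)$. For $j\ge2$, the homogeneity of $K$ shows that on $Q_r(p)$ the function $If_j$ differs from its Taylor polynomial of degree $m$ at $p$ by at most
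\[
C2^{-j(m+1)}(2^jr)^{2s-D}\|f_j\|_{L^1}\le C2^{-j(m+1)}\epsilon(p,2^jr)A(p,2^jr).
\]
Here we used H\"older's inequality and $2D/\rho=D-2s$. The function $h$ and the potential of the remaining part of $f$ have Taylor remainders at most $C'r^{m+1}$. $\Box$

\medskip
The next lemma replaces the monotonicity of the frequency. It is a variant of the classical three-annulus argument.

\begin{lem}\label{lem:dich}
Let $p_0\in\Omega$, let $m\ge0$ be an integer, and let $\mu\in(m,m+1)$.

(i) There are $R$ and $C$ such that $A(p,r)\le Cr^\mu$ for all $r\le R$ and all $p\in Q_R(p_0)$ with $\sigma(p)>\mu$.

(ii) If $\sigma(p_0)<\mu$, there are a neighbourhood $\mathcal O$ of $p_0$ and $r_*,c>0$ such that
\begin{equation}\label{eq:doubling}
A(p,r)\ge cr^\mu,\qquad A(p,r)\ge c\,(r/r')^\mu A(p,r')\qquad(p\in\mathcal O,\ r\le r'\le r_*).
\end{equation}
\end{lem}

\emph{Proof.} There is $c_m>0$ such that
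\begin{equation}\label{eq:poly}
c_m\theta^m\|P\|_\rho\le\|P\circ\delta_\theta\|_\rho\le c_m^{-1}\|P\|_\rho\qquad(P\in\PP_m,\ 0<\theta\le1).
\end{equation}
Fix $\theta<1$ with $c_m\theta^m\ge4\theta^\mu$, and let $\varepsilon=\min\{\frac12,\theta^{\mu+D/\rho}\}$. For $R$ and $\Lambda_0$ to be chosen, set $r_i=\theta^iR$ and $a_i(p)=r_i^{-\mu}A(p,r_i)$. Call $i$ a \emph{record} at $p$ if $a_i(p)\ge\max\{\Lambda_0,a_0(p),\dots,a_{i-1}(p)\}$.

If $i$ is a record, then $A(p,r)\le\theta^{-\mu-D/\rho}r^\mu a_i(p)$ for $r_i\le r\le R$. By \eqref{eq:approx},
\[
E_m(p,r_i)\le\Big(C\,\epsilon(p,R)\sum_{j\ge1}2^{-j(m+1-\mu)}+\frac{C'}{\Lambda_0}\Big)A(p,r_i),
\]
where $C$ does not depend on $R$. Choose first $R$ small and then $\Lambda_0$ large, so that the bracket is at most $\varepsilon$ for all $p\in Q_R(p_0)$. Applying \eqref{eq:poly} to the best approximation gives
\[
A(p,r_{i+1})\ge\big(\tfrac12c_m\theta^m-\theta^{-D/\rho}\varepsilon\big)A(p,r_i)\ge\theta^\mu A(p,r_i).
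\]
So $i+1$ is a record too, and by induction so are all later indices.

If $\sigma(p)>\mu$, there can thus be no record at $p$. Then $a_i(p)<\Lambda_0$ for all $i$, which proves (i).

If $\sigma(p_0)<\mu$, the sequence $a_i(p_0)$ is unbounded, so some $i_0$ is a record at $p_0$ with strict inequality. By continuity, $i_0$ is a record at every $p$ in a neighbourhood $\mathcal O$ of $p_0$. For these $p$ the sequence $(a_i(p))_{i\ge i_0}$ is nondecreasing and at least $\Lambda_0$. This proves (ii). $\Box$

\begin{cor}\label{cor:order}
The set $\Omega_*$ is open, and on it $\sigma$ is upper semicontinuous with values in $\{0,1,2,\dots\}$. Let $p_0\in\Omega_*$, $d=\sigma(p_0)+2$ and $e(p,r)=E_d(p,r)/A(p,r)$. There is a neighbourhood $\mathcal O$ of $p_0$ such that, as $r\to0$,
\begin{equation}\label{eq:e}
\sup_{\mathcal O}e(\cdot,r)\to0,\qquad \int_{\mathcal O}e(p,r)^{\ell_*}dp\le Cr^D.
\end{equation}
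\end{cor}

\emph{Proof.} Let $p_0\in\Omega_*$ and $m=\max\{0,\lfloor\sigma(p_0)\rfloor\}$. Choose $\mu\in(m,m+1)$ with $\mu>\sigma(p_0)$. By \eqref{eq:approx} and \eqref{eq:doubling}, for every $n\ge m$ and all $p$ near $p_0$,
\begin{equation}\label{eq:rel}
\frac{E_n(p,r)}{A(p,r)}\le C\sum_{j\ge1,\ 2^jr\le r_*}2^{-j(n+1-\mu)}\epsilon(p,2^jr)+Cr^{n+1-\mu}.
\end{equation}
The right side tends to zero uniformly in $p$. Take $n=m$ and use \eqref{eq:poly}. For each fixed $\theta$ and all small $r$, we get $\frac12c_m\theta^m\le A(p_0,\theta r)/A(p_0,r)\le2c_m^{-1}$. Iterating, and then letting $\theta\to0$, gives $0\le\sigma(p_0)\le m$. Thus $\sigma(p_0)=m$. By \eqref{eq:doubling}, $\sigma\le\mu$ near $p_0$, and so $\sigma\le m$ there.

By Fubini's theorem, $\|\epsilon(\cdot,r)\|_{L^{\ell_*}}\le Cr^{D/\ell_*}=Cr^{2s}$. Since $d+1-\mu>2s$, estimate \eqref{eq:e} follows from \eqref{eq:rel} with $n=d$. $\Box$

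\begin{lem}\label{lem:tangent}
Let $p\in\Gamma_k$, and suppose that $\epsilon(p,r)=O(r^\gamma)$ with $0<\gamma<1$. Then \eqref{eq:tangent} holds for a unique nonzero polynomial $\vartheta_p$, homogeneous of degree $k$.

If $q\in L^\ell(\Omega)$ with $\ell>\ell_*$, then $u$ is continuous. If moreover $\gamma\le2s-D/\ell$ and $\gamma\in(0,1)$, then \eqref{eq:tangent} holds in $L^\infty(Q_1)$ at every $p\in\Gamma_k$. For $k\ge1$ the constants are locally uniform on $\Gamma_k$.
\end{lem}

\emph{Proof.} Since $\sigma(p)=k$, we have $A(p,r)\le Cr^{k-\gamma/2}$. Then \eqref{eq:approx} gives $E_k(p,r)\le Cr^{k+\gamma/2}$. Consider the best approximations of $u(p+\cdot)$ on the cubes $Q_{2^{-j}}$. The homogeneous parts of degree $i\le k$ of two consecutive ones differ by $O(2^{-j(k-i+\gamma/2)})$. So they converge to some $P\in\PP_k$, and $\|u_{p,r}-P\circ\delta_r\|_\rho\le Cr^{k+\gamma/2}$. Because $\sigma(p)=k$, the polynomial $P$ is nonzero and homogeneous of degree $k$. In particular $A(p,r)\le Cr^k$. Repeating the argument with this bound gives \eqref{eq:tangent}. Uniqueness is clear.

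Now let $\ell>\ell_*$. By \eqref{eq:rep} and the Hardy--Littlewood--Sobolev inequality, we can repeatedly lower the reciprocal of the local integrability exponent of $u$ by a fixed amount. After finitely many steps, $qu\in L^{\ell_1}_{loc}$ with $\ell_1>\ell_*$. Since $K\in L^{\ell_1'}_{loc}$, the function $u$ is continuous.

H\"older's inequality gives $\epsilon(p,r)\le Cr^\gamma$ and $\sup_{Q_r(p)}|If_1|\le Cr^\gamma\sup_{Q_{2r}(p)}|u|$. So \eqref{eq:approx} also holds with sup norms in $A$ and $E_m$, and with $Cr^\gamma$ in place of $\epsilon(p,r)$. The arguments above therefore apply to sup norms. The order defined by the sup norm is at most $\sigma(p)$, and the resulting expansion shows that it equals $\sigma(p)$. Finally, for $k\ge1$ the initial bound $A(p,r)\le Cr^{k-\gamma/2}$ is locally uniform on $\Gamma_k$, by Lemma \ref{lem:dich}(i). $\Box$

\section{Nodal properties of solutions}\label{sec:nodal}

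\subsection{Proof of Theorem \ref{thm:structure}}
The assertions on $\sigma$ are in Corollary \ref{cor:order}. Let $\mathcal E$ be the set of points $p$ for which $\epsilon(p,r)=O(r^\gamma)$ holds for no $\gamma>0$. At these points $\limsup_{r\to0}r^{-n}\int_{Q_r(p)}|q|^{\ell_*}=\infty$ for every $n>0$. By Vitali's covering lemma, $\mathcal P^n(\mathcal E)=0$ for every $n>0$. Lemma \ref{lem:tangent} now gives (i).

\emph{Step 1: Comparison of two tangent maps.} Let $k\ge1$. The set $\Gamma_k^j$ is a countable union of sets $\Sigma$ on which \eqref{eq:tangent} holds with the same $\gamma$, the same $C$ and the same range of $r$. Take nearby points $p,\tilde p\in\Sigma$. Write $r=\|\tilde p-p\|$ and $\tilde p=p+\delta_r(\xi,\tau)$. Comparing the two expansions on $Q_r(\tilde p)\subset Q_{2r}(p)$ gives $\|\vartheta_p(\cdot+(\xi,\tau))-\vartheta_{\tilde p}\|_\rho\le Cr^\gamma$. The homogeneous parts of degrees $k$, $k-1$ and $k-2$ of this difference are
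\[
\vartheta_p-\vartheta_{\tilde p},\qquad \xi\cdot\nabla_x\vartheta_p,\qquad \tfrac12(\xi\cdot\nabla_x)^2\vartheta_p+\tau\partial_t\vartheta_p.
\]
Consequently
\begin{equation}\label{eq:two}
\|\vartheta_p-\vartheta_{\tilde p}\|_\rho\le Cr^\gamma,\qquad \|(\tilde x-x)\cdot\nabla_x\vartheta_p\|_\rho\le Cr^{1+\gamma},\qquad |\tilde t-t|\,\|\partial_t\vartheta_p\|_\rho\le Cr^{2+\gamma}.
\end{equation}

\emph{Step 2: Graphs.} Fix $p_*\in\Sigma$. Rotate so that $\{\xi:\xi\cdot\nabla_x\vartheta_{p_*}\equiv0\}=\RR^j\times\{0\}$.

Suppose that $j<N$. Choose a linear map $\mathcal L:\PP_{k-1}\to\RR^{N-j}$ with $\mathcal L(\xi\cdot\nabla_x\vartheta_{p_*})=\xi''$. For $p\in\Sigma$ near $p_*$ we can write $\mathcal L(\xi\cdot\nabla_x\vartheta_p)=B_p(\xi''-S_p\xi')$, where $B_p$ is close to the identity and $S_p$ is $\gamma$-H\"older in $p$. By \eqref{eq:two},
\[
|\tilde x''-x''-S_p(\tilde x'-x')|\le Cr^{1+\gamma}.
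\]
In particular, $r$ is comparable to the distance between $(x',t)$ and $(\tilde x',\tilde t)$. So near $p_*$ the set $\Sigma$ is a graph over a set $\Sigma'\subset\RR^j\times\RR$, and the affine maps $\pi_p(v)=x''+S_p(v-x')$ form a Whitney field of order $1+\gamma$ on $\Sigma'$.

Glue these maps with a Whitney partition of unity made of parabolic cubes, as in \cite[Ch.~VI]{Stein} and \cite[Appendix B]{DGPT}. The resulting function $g$ satisfies $|g-\pi_p|\le C\varrho^{1+\gamma}$ and $|\nabla_{x'}g-S_p|\le C\varrho^\gamma$ at distance $\varrho$ from $(x',t)\in\Sigma'$. Off $\overline{\Sigma'}$ it satisfies $|\nabla_{x'}^2g|+|\partial_tg|\le C\dist(\cdot,\Sigma')^{\gamma-1}$. Hence $g\in C^{1+\gamma,(1+\gamma)/2}$.

If $j=N$, then $\vartheta_{p_*}=ct^{k/2}$, and \eqref{eq:two} gives $|\tilde t-t|\le C|\tilde x-x|^{2+\gamma}$ near $p_*$. Whitney's theorem \cite[Ch.~VI]{Stein}, with zero first and second derivatives, provides a $C^{2,\gamma}$ graph $t=g(x)$. Countably many of these neighbourhoods cover $\Sigma$, and (ii) follows.

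\emph{Step 3: Proof of (iii).} The graphs with $j\le N-2$ have dimension $j+2\le N$. Suppose that $\partial_t\vartheta_{p_*}\not\equiv0$. Then near $p_*$ the last estimate in \eqref{eq:two} gives $r\le C|\tilde x'-x'|$. So $\Sigma$ is locally a Lipschitz image of a subset of $\RR^j$, and has dimension at most $N$ there. At the remaining points $j=N-1$ and $\partial_t\vartheta_p\equiv0$, which means that $\vartheta_p=c(e\cdot x)^k$.

\emph{Step 4: Proof of (iv).} Here $\mathcal E=\emptyset$. By Lemma \ref{lem:tangent}, $\sigma(p)=0$ exactly when $u(p)\ne0$. For $k\ge1$ the constants in \eqref{eq:tangent} are locally uniform on $\Gamma_k$, so the first estimate in \eqref{eq:two} gives the H\"older continuity of $\vartheta_p$. For $k=0$ we have $\vartheta_p=u(p)$, and \eqref{eq:approx} in sup norms, with $m=0$ and $u$ locally bounded, shows that $u$ is locally $\gamma$-H\"older.

Near $p_*\in\Gamma_1$ we have $\Gamma(u)=\Gamma_1^{N-1}$, by upper semicontinuity. So $\Gamma(u)$ lies in one graph $x_N=g(x',t)$ there. Since $u(p_*+z)=cx_N+O(\|z\|^{1+\gamma})$ with $c\ne0$, the function $u$ changes sign on every $x_N$-segment across a small cube centred at $p_*$. Hence $u$ vanishes on the graph. $\Box$

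\subsection{Counting complex roots}
In this subsection $d\ge1$ is fixed. Constants $C$ and $c$ may depend on $N$, $s$ and $d$, while $C_N$ and $c_N$ depend only on $N$.

Let $\xi,\xi_0,\xi_1,\dots$ be independent and uniformly distributed in $Q_{1/2}$. Let $\varphi$ be the density of $\sum_{j\ge0}\delta_{2^{-j}}\xi_j$, a classical infinite convolution. It is smooth, because its Fourier transform decays faster than any power. It is supported in $\overline{Q_1}$ and satisfies
\begin{equation}\label{eq:refine}
\varphi(z)=2^D\,\EE\,\varphi(\delta_2(z-\xi)),\qquad \varphi(0)=|Q_{1/2}|^{-1}>0.
\end{equation}
Let $\chi\in C_c^\infty(-1,1)$ be even and nonincreasing on $[0,1)$, with $\chi(0)=1$.

For $1\le i\le N+1$ write $z=(z_i,\hat z)$, where $z_{N+1}=t$. For $P\in\PP_d\setminus\{0\}$ define
\[
\Phi_i(P):=\int_{\RR^N}\ \sum_{w\in\mathbb C:\ P(w,\hat z)=0}\varphi(\operatorname{Re}w,\hat z)\,\chi(\operatorname{Im}w)\,d\hat z,\qquad \Phi:=\sum_{i=1}^{N+1}\Phi_i.
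\]
Roots are counted with multiplicity, and we discard the null set of $\hat z$ for which $P(\cdot,\hat z)\equiv0$. Clearly $0\le\Phi\le C_Nd$, and $\Phi$ is unchanged when $P$ is multiplied by a nonzero constant. We also put $\osc P=\min_{b\in\RR}\|P-b\|_\rho/\|P\|_\rho$.

\begin{lem}\label{lem:Phi}
Let $P\in\PP_d\setminus\{0\}$ and $\nu=1/(2d)$.

(i) $\EE\,\Phi(P(\xi+\delta_{1/2}\,\cdot))\le\frac12\Phi(P)$.

(ii) If $\tilde P\in\PP_d$ and $\|\tilde P-P\|_\rho\le\varepsilon\|P\|_\rho$ with $\varepsilon\le\frac12$, then $|\Phi(\tilde P)-\Phi(P)|\le C\varepsilon^\nu$.

(iii) If $\osc P$ is small enough, depending on $N$, $s$ and $d$, then $\Phi(P)=0$.

(iv) For every $c_0>0$ there are a power of two $L\ge2$ and $c'>0$ such that $\osc P\ge c_0$ implies $\Phi(P\circ\delta_L)\ge c'$.
\end{lem}

\emph{Proof.} (i) For $i\le N$, a change of variables gives
\[
\Phi_i(P(\xi+\delta_{1/2}\,\cdot))=2^{D-1}\int\sum_{P(w,\hat z)=0}\varphi\big(\delta_2((\operatorname{Re}w,\hat z)-\xi)\big)\chi(2\operatorname{Im}w)\,d\hat z.
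\]
By \eqref{eq:refine} and the monotonicity of $\chi$, the expectation is at most $\frac12\Phi_i(P)$. For $i=N+1$ the factor is $2^{D-2}$ and the cut-off is $\chi(4\operatorname{Im}w)$, so the expectation is at most $\frac14\Phi_i(P)$.

(ii) Normalize $\|P\|_\rho=1$. The counting measure of the roots is $\frac1{2\pi}\Delta_w\log|P(w,\hat z)|$, so
\[
\Phi_i(P)=\frac1{2\pi}\int\log|P(w,\hat z)|\ \Delta_w\big[\varphi(\operatorname{Re}w,\hat z)\chi(\operatorname{Im}w)\big]\,d(\operatorname{Re}w)\,d(\operatorname{Im}w)\,d\hat z.
\]
The integration is over $[-1,1]^{N+2}$. There
\[
\big|\log|P|-\log|\tilde P|\big|\le C|P-\tilde P|^\nu\big(|P|^{-\nu}+|\tilde P|^{-\nu}\big).
\]
The Remez inequality \cite{BrG} states that a polynomial of degree at most $d$, with maximum modulus $1$ on a cube, has modulus at most $\lambda$ on a subset of measure at most $C\lambda^{1/d}$. Hence $|P|^{-\nu}$ and $|\tilde P|^{-\nu}$ have bounded integrals, and (ii) follows.

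(iii) A polynomial close to a nonzero constant has no zeros in the complex region above.

(iv) Normalize $\|P\|_\rho=1$. By equivalence of norms on $\PP_d$, there is $i$ such that $|\partial_iP|\ge c\ge c^2|P|$ on a subcube of $Q_1$ of size $c=c(c_0)>0$. We have $\partial_iP/P=\sum_w(z_i-w)^{-1}$. So, for a.e.\ $\hat z$ in the projection of that subcube, $P(\cdot,\hat z)$ has a root with $|w|\le1+d/c^2$. For $L$ large, the corresponding roots of $P\circ\delta_L$ lie where $\varphi\chi\ge\varphi(0)/2$. This proves (iv). $\Box$

\medskip
The next proposition does not use the equation. In it $A$, $E_d$ and $\sigma$ are formed with a function $v$. We write $P_{p,r}=\Pi v_{p,r}$, where $\Pi$ is the orthogonal projection of $L^2(Q_1)$ onto $\PP_d$.

\begin{prop}\label{prop:count}
For every $\Lambda>0$ there is $\varepsilon=\varepsilon(N,s,d,\Lambda)>0$ with the following property. Let $v\in L^\rho(Q_3)$. Suppose that, for $p\in Q_2$ and $0<r\le1$, we have $A(p,r)>0$ and that $e=E_d/A$ satisfies
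\[
e(p,r)\le\varepsilon,\qquad \int_{Q_2}e(p,r)^{\ell_*}dp\le\Lambda r^D.
\]
Then, for all $r=2^{-n}\le1$,
\begin{equation}\label{eq:count}
\int_{Q_{5/4}}\Phi(P_{p,r})\,dp\le C_Nd\,r,\qquad \big|\{p\in Q_1:\dist(p,\{\sigma\ge1\})<r/2\}\big|\le Cr.
\end{equation}
\end{prop}

\emph{Proof.} We have $\|v_{p,r}-P_{p,r}\|_\rho\le Ce(p,r)A(p,r)$. So $\|P_{p,r}\|_\rho$ is comparable to $A(p,r)$ when $\varepsilon$ is small. Let $Q_\lambda(z_0)\subset Q_1$ and $P'=P_{p,r}(z_0+\delta_\lambda\,\cdot)$. Since $\Pi P'=P'$, equivalence of norms gives
\begin{equation}\label{eq:child}
\|P_{p+\delta_rz_0,\lambda r}-P'\|_\rho\le C(\lambda)\,e(p,r)\,\|P'\|_\rho.
\end{equation}
We will use \eqref{eq:child} for three fixed values of $\lambda$, and we choose $\varepsilon$ last.

\emph{Step 1: Cubes on which $v$ is almost constant.} For $0<\lambda\le1$ we have $\|P\circ\delta_\lambda-P(0)\|_\rho\le C\lambda\|P\|_\rho\osc P$. Hence there are $c_1>0$ and $\lambda\le1/4$ such that $\osc P\le c_1$ implies
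\[
\Phi(P)=0,\qquad \osc(P\circ\delta_\lambda)\le c_1/2,\qquad \|P\circ\delta_\lambda\|_\rho\ge\tfrac34\|P\|_\rho.
\]
By \eqref{eq:child}, if $\osc P_{p,r}\le c_1$, then $\osc P_{p,\lambda r}\le c_1$ and $\|P_{p,\lambda r}\|_\rho\ge\frac12\|P_{p,r}\|_\rho$. Iterating, we get $\sigma(p)\le1/2$.

Choose $c_0\le c_1$ so that $\osc P<c_0$ implies $\osc P(z_0+\delta_{1/2}\,\cdot)\le c_1/2$ for all $z_0\in Q_{1/2}$. Set
\[
\A_r:=\{p\in Q_{3/2}:\osc P_{p,r}\ge c_0\}.
\]
If $p\in Q_{3/2}\setminus\A_r$, then \eqref{eq:child} gives $\osc P_{p',r/2}\le c_1$ for all $p'\in Q_{r/2}(p)$. Therefore
\begin{equation}\label{eq:inactive}
\Phi(P_{p',r/2})=0\quad\text{and}\quad\sigma(p')\le\tfrac12\qquad\text{for all }p'\in Q_{r/2}(p).
\end{equation}

\emph{Step 2: The measure of $\A_r$.} Fix $\eta\in C_c^\infty(Q_{3/2})$ with $0\le\eta\le1$ and $\eta=1$ on $Q_{5/4}$. For dyadic $r\le1$ put
\[
M(r):=\frac1r\int\eta(p)\,\Phi(P_{p,r})\,dp,\qquad M^*(r):=\max\{M(r'):r\le r'\le1,\ r'\text{ dyadic}\}.
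\]
Take $L$ and $c'$ from Lemma \ref{lem:Phi}(iv), applied with $c_0/2$. Let $p\in\A_r$ and $Lr\le1$. By \eqref{eq:child}, $\osc(P_{p,Lr}\circ\delta_{1/L})\ge c_0/2$, and so $\Phi(P_{p,Lr})\ge c'$. Hence
\begin{equation}\label{eq:active}
\int_{\A_r}\eta\le Cr\,(1+M^*(r)).
\end{equation}
This bound is trivial when $Lr>1$.

\emph{Step 3: Almost monotonicity.} For $p\in Q_{3/2}$ we have
\[
\EE\,\Phi(P_{p+\delta_r\xi,r/2})\le\tfrac12\Phi(P_{p,r})+Ce(p,r)^\nu\mathbf 1_{\A_r}(p).
\]
On $\A_r$ this follows from \eqref{eq:child} and Lemma \ref{lem:Phi}(i)--(ii). Off $\A_r$ it follows from \eqref{eq:inactive}.

Multiply by $\eta(p)$ and integrate. The left side becomes $\int_{Q_2}\EE\,\eta(p'-\delta_r\xi)\,\Phi(P_{p',r/2})\,dp'$. Since $\xi$ is symmetric, $\EE\,\eta(p'-\delta_r\xi)\ge\eta(p')-C_Nr^2$. Therefore
\[
M(r/2)\le M(r)+C_Nd\,r+\frac Cr\int_{\A_r}\eta(p)\,e(p,r)^\nu\,dp.
\]
By Chebyshev's inequality, $|\{p\in Q_2:e(p,r)>r^{1/\ell_*}\}|\le\Lambda r^{D-1}\le\Lambda r^2$. Together with \eqref{eq:active}, this gives
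\[
M(r/2)\le M(r)+C_Nd\,r+C\Lambda\varepsilon^\nu r+C\min\{\varepsilon,r^{1/\ell_*}\}^\nu(1+M^*(r)).
\]

\emph{Step 4: Conclusion.} We have $M(1)\le C_Nd$. Also $\sum_n\min\{\varepsilon,2^{-n/\ell_*}\}^\nu\to0$ as $\varepsilon\to0$. Summing over dyadic scales, for $\varepsilon$ small we obtain $M^*(r/2)\le C_Nd+\frac12M^*(r)$. Hence $M^*\le2C_Nd$, which is the first estimate in \eqref{eq:count}. By \eqref{eq:inactive}, the set in the second estimate is contained in $\A_r$, and \eqref{eq:active} applies. $\Box$

\subsection{Proof of Theorem \ref{thm:size}}
If $k=0$, then $\Gamma(u)$ does not meet a neighbourhood of $p_0$, and both estimates are immediate. Let $k\ge1$, $d=k+2$ and $v=u_{p_0,R}$. The integral bound in \eqref{eq:e} is invariant under this rescaling. So, for all small $R$, the function $v$ satisfies the hypotheses of Proposition \ref{prop:count} with a fixed $\Lambda$. The second estimate in \eqref{eq:count} then gives \eqref{eq:mink}.

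We prove \eqref{eq:lin} for $v$, taking $R$ so small that $\sigma\le k$ in $Q_2$. By Theorem \ref{thm:structure}(iii), at $\mathcal P^{N+1}$-a.e.\ nodal point $p$ the tangent map is $\vartheta_p=c(e\cdot x)^{\sigma(p)}$. Choose $i$ with $|e_i|\ge N^{-1/2}$. On each line parallel to the $x_i$-axis, $\vartheta_p$ has one real root, of multiplicity $\sigma(p)$. Since $\varphi(0)>0$, there is $c_N\in(0,\frac14)$ such that
\[
\Phi(\vartheta_p(z_0+\cdot))\ge2c_N\sigma(p)\qquad\text{for }\|z_0\|\le c_N.
\]
By \eqref{eq:tangent}, $r^{-\sigma(p)}P_{p+\delta_rz_0,r}\to\vartheta_p(z_0+\cdot)$ as $r\to0$, uniformly in these $z_0$. Define
\[
Z_{j,n}:=\{p\in Q_1:\ \Phi(P_{p',r})\ge c_Nj\ \text{ for all }r\le1/n\text{ and }p'\in Q_{c_Nr}(p)\}.
\]
These sets increase with $n$. By Lemma \ref{lem:Phi}(ii), their union contains $\mathcal P^{N+1}$-almost all of $\{\sigma\ge j\}\cap Q_1$.

Cover $Z_{j,n}$ by means of a maximal disjoint family of cubes $Q_{c_Nr}(p)$ centred in it. With $r\to0$ along dyadic values, we obtain
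\[
\mathcal P^{N+1}(Z_{j,n})\le C_N\liminf_{r\to0}\frac1r\big|\{p'\in Q_{5/4}:\Phi(P_{p',r})\ge c_Nj\}\big|.
\]
Sum over $j=1,\dots,k$, use the first estimate in \eqref{eq:count}, and let $n\to\infty$. This gives
\[
\int_{\{\sigma\ge1\}\cap Q_1}\sigma\,d\mathcal P^{N+1}=\sum_{j=1}^k\mathcal P^{N+1}(\{\sigma\ge j\}\cap Q_1)\le C_Nd\le3C_Nk,
\]
which is \eqref{eq:lin}. The last assertion follows by a finite covering, since Theorem \ref{thm:ucp} gives $\Omega\cap\{t\ge T\}\subset\Omega_*$. $\Box$

\medskip
\emph{Proof of Corollary \ref{cor:unif}.} Suppose that solutions $(u_n,U_n)$, with potentials $q_n$ and $\sup|U_n|=1$, satisfy the hypotheses while their best constants tend to infinity. The kernel in \eqref{eq:rep} depends continuously on $(X,t)$, up to $y=0$, as an element of $L^{\ell'}_{loc}$. Together with interior parabolic estimates, this shows that the $U_n$ are locally equicontinuous up to $y=0$. Along a subsequence, $U_n\to U$ locally uniformly and $q_n\rightharpoonup q$ in $L^\ell$. The limit is a solution with $U(\cdot,t)\not\equiv0$ for $t\in[-\frac34,-\frac14]$. By Theorem \ref{thm:ucp}, its trace $u$ has finite order at every point $p_0$ of $\overline{B_{1/2}}\times[-\frac34,-\frac14]$.

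The constants in Lemma \ref{lem:approx} are uniform in $n$, and so is the bound $\epsilon(p,r)\le Cr^{2s-D/\ell}$. Hence so are $\theta$, $R$ and $\Lambda_0$ in the proof of Lemma \ref{lem:dich}. A strict record for $u$ at $p_0$ is a record for $u_n$ at every point of a fixed neighbourhood of $p_0$, once $n$ is large. So \eqref{eq:doubling} and \eqref{eq:e} hold there for $u_n$, uniformly in $n$, with $d$ determined by the order of $u$ at $p_0$. Proposition \ref{prop:count} gives a Minkowski bound near $p_0$ that does not depend on $n$. A finite covering yields a contradiction. $\Box$

\section{Appendix: supercritical potentials}

\emph{Proof of Proposition \ref{prop:sharp}.} Choose $\ell_1\in(\ell,\ell_*)$, define $b$ by $1/\ell=1/\ell_1+1/b$, and take $\gamma\in(0,1)$ with $\gamma b<D$.

Suppose that $g$ is supported in $\overline{Q_1}$, is smooth away from the origin, and satisfies
\begin{equation}\label{eq:class}
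|\partial_x^\alpha\partial_t^jg(z)|\le C\|z\|^{-|\alpha|-2j}\qquad(|\alpha|+2j\le2).
\end{equation}
Split the integral defining $H^sg(z)$ at distance $\|z\|/2$, and use that its kernel is even in space. This gives $|H^sg(z)|\le C\min\{\|z\|^{-2s},\|z\|^{-D-2s}\}$. The bound persists when $g$ is cut off near the origin, so the distribution $H^sg$ has no singular part. Thus $\|H^sg\|_{L^{\ell_1}}\le C$.

Let $\phi$ be smooth and positive away from the origin, equal to $(|x|^4+t^2)^{\gamma/4}$ near the origin, and equal to $1$ outside $Q_{1/2}$. Let $p_0=(0,-1/2)$. For each large $n$ choose a finite $2^{-n^2}$-dense subset of $Q_{2^{-n}}(p_0)\setminus\{p_0\}$. List all the chosen points, without repetition, as $p_1,p_2,\dots$. Take radii $r_j\le\|p_j-p_0\|/2$ such that the cubes $Q_{r_j}(p_j)$ are disjoint and $\sum_jr_j^{D/\ell_1-2s}<\infty$. Set
\[
\phi_0=\phi(\cdot-p_0),\qquad \phi_j=\phi(\delta_{1/r_j}(\cdot-p_j)),\qquad u=\phi_0\prod_{j\ge1}\phi_j=\phi_0-\sum_{j\ge1}\phi_0(1-\phi_j).
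\]
The function $u$ is continuous and equals $1$ outside a compact set. It vanishes exactly at $p_0,p_1,\dots$, with positive order.

The function $1-\phi$ satisfies \eqref{eq:class}. So do the functions $\phi_0(1-\phi_j)$, after rescaling to the unit cube, with a uniform constant. Hence
\[
\|H^su\|_{L^{\ell_1}}\le C+C\sum_jr_j^{D/\ell_1-2s}<\infty.
\]
Since $\gamma b<D$, we also have $\int_\Omega u^{-b}\le C\int_\Omega\|z-p_0\|^{-\gamma b}dz<\infty$. By H\"older's inequality, $q=H^su/u$ belongs to $L^\ell(\Omega)$, and \eqref{eq:main} holds.

Finally, for $r=2^{1-n^2}$ the $r$-neighbourhood of the nodal set has measure at least $c2^{-nD}$. This is not $O(r^\varepsilon)$ for any $\varepsilon>0$, so the upper Minkowski dimension is $N+2$. $\Box$

\end{document}
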